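\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}

\begin{document}

\title{Killed stable L\'evy processes and Lamperti representation:
an elementary proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caballero and Chaumont computed the generator of a stable L\'evy
process killed on leaving the positive half-line. From it they
obtained the Lamperti representation of this process and of its two
conditioned versions. We prove their theorem by cutting the unit
time interval into short blocks. The argument rests on two facts:
the blocks are independent with the same law, and the jumps form a
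Poisson process. It needs no bridge, density estimate, fluctuation
identity, martingale or strong Markov property. It applies to every
bounded Borel test function and gives the killing rate at the same
time.\\

\noindent {\sc Key words and phrases}: Stable L\'evy processes,
killed processes, infinitesimal generator, first passage time,
Lamperti representation.\\

\noindent MSC 2020 subject classifications: 60 G 18, 60 G 51, 60 G 52.
\end{abstract}

\section{Introduction and preliminaries}

All processes below have c\`adl\`ag paths. We write $X$ for the
coordinate process and $(\mathcal{F}_t)$ for its filtration. If $X$
is a Markov process with expectations $E_x$ and $f$ is a bounded
Borel function, then the value of the generator on $f$ at $x$ is
\begin{equation}\label{gen}
\lim_{t\downarrow0}\frac1t\big(E_x(f(X_t))-f(x)\big)\,,
\end{equation}
whenever this limit exists. The strong and the weak generator are
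restrictions of this operator, so identities between the limits
(\ref{gen}) hold for them too.\\

\noindent A positive self-similar Markov process (pssMp) with index
$\alpha>0$ is a strong Markov process $(X,\p_x)$, $x>0$, with values
in $[0,\infty)$, such that for all $r>0$ the process
$(rX_{r^{-\alpha}t},\,t\ge0)$ has law $\p_{rx}$ under $\p_x$. We
take it to be absorbed at the time $S=\inf\{t:X_t=0\}$. Lamperti
\cite{La} showed that under $\p_x$,
\begin{equation}\label{lamp}
X_t=x\exp\xi_{\tau(tx^{-\alpha})}\,,\quad t<S\,,\qquad
\tau(t)=\inf\Big\{s:\int_0^se^{\alpha\xi_u}\,du\ge t\Big\}\,,
\end{equation}
for a possibly killed L\'evy process $\xi$. Moreover the pssMp falls
into one of three classes:
\begin{itemize}
\item $\mathcal{C}_1$: $S=\infty$ a.s. Then $\xi$ is not killed.
\item $\mathcal{C}_2$: $S<\infty$ and $X_{S-}=0$ a.s. Then $\xi$ is
not killed and drifts to $-\infty$.
\item $\mathcal{C}_3$: $S<\infty$ and $X_{S-}>0$ a.s. Then $\xi$ is
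killed at a positive rate.
\end{itemize}
Fix the truncation function $l(y)=(e^y-1)\ind_{\{|e^y-1|<1\}}$. We
say that $\xi$ has characteristics $(b,\sigma,\Pi,q)$ if its
generator is
\begin{align*}
\mathcal{L}F(z)={}&bF'(z)+\frac{\sigma^2}2F''(z)-qF(z)\\
&+\int_{\R}\big(F(z+y)-F(z)-F'(z)l(y)\big)\,\Pi(dy)\,,
\end{align*}
or equivalently if its characteristic exponent is
\[\Phi(\lambda)=ib\lambda-\frac{\sigma^2\lambda^2}2-q
+\int_{\R}\big(e^{i\lambda y}-1-i\lambda l(y)\big)\,\Pi(dy)\,.\]
Here $q$ is the killing rate. The numbers $\mathcal{L}F(0)$,
$F\in C_c^2(\R)$, determine the characteristics. They can be read
off the generator $\mathcal{K}$ of the pssMp by the following case
of Theorem 6.1 of \cite{La}, which we use only for the corollaries.

\begin{theorem}[Lamperti \cite{La}]\label{thlamp}
Let $F\in C_c^2(\R)$, and set $f(x)=F(\log x)$ for $x>0$ and
$f(0)=0$. Then $\mathcal{K}f(x)=x^{-\alpha}\mathcal{L}F(\log x)$ for
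all $x>0$.
\end{theorem}

The main theorem of Caballero and Chaumont (\cite{CC}, Theorem 3; we
follow the numbering of the arXiv version) gives $\mathcal{K}$ for a
stable process killed on leaving $(0,\infty)$. The difficulty is to
control the paths which leave the half-line and come back within a
short time. In \cite{CC} this is done with stable bridges, time
reversal, the tails of stable densities and a theorem of Bingham
\cite{Bi}. Chaumont, Pant\'{\i} and Rivero \cite{CPR} later treated
the process killed at the origin, and pointed out the simple value
of the killing rate of \cite{CC}. The books \cite{Ky}, Chap.~13, and
\cite{KP}, Chap.~5, identify $\xi$ by means of fluctuation
identities for stable processes.

The closest work we know of is that of Baeumer, Luks and Meerschaert
\cite{BLM}. Their Theorem 2.3 compares the killed and the free
generator of a doubly Feller process in a bounded regular domain.
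Its proof combines the strong Markov property, the strong continuity
of the semigroup and a maximal inequality. The remark which follows
it sketches a short alternative, due to Z.-Q.~Chen, by optional
stopping of Dynkin's martingale. Both arguments can be adapted to
the half-line. The first requires a continuous test function and the
second one in the domain of the free Feller generator.

Our aim is to show that none of these tools is needed. In section
\ref{small} we observe that a passage below 0 within a short time,
and a negative value at the end of that time, both come from one
large jump, so that they occur at the same rate. The theorem of
\cite{CC} follows by subtraction in section \ref{kil}. The L\'evy
processes attached to the two conditioned processes are recovered in
sections \ref{pos} and \ref{zero}.

\section{First passage of a stable L\'evy process in small time}
\label{small}

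From now on, $(X,P_x)$ is a strictly stable L\'evy process with
index $\alpha\in(0,2)$, issued from $x$, whose paths are not
monotone. Its L\'evy measure has density
\[\nu(y)=c_+y^{-\alpha-1}\ind_{\{y>0\}}
+c_-|y|^{-\alpha-1}\ind_{\{y<0\}}\,,\]
with $c_+,c_-\ge0$ and $c_++c_->0$. Its generator is given, in
particular for $g\in C_b^2(\R)$, by
\begin{equation}\label{A}
\mathcal{A}g(x)=ag'(x)+\int_{\R}\big(g(x+y)-g(x)
-yg'(x)\ind_{\{|y|<1\}}\big)\,\nu(y)\,dy\,.
\end{equation}
Here $a=(c_+-c_-)/(1-\alpha)$ if $\alpha\neq1$. If $\alpha=1$ we
assume, as in \cite{CC}, that $c_+=c_-$ and $a=0$. We set
\[T=\inf\{t\ge0:X_t\le0\}\qquad\mbox{and}\qquad k=c_-/\alpha\,,\]
so that $\int_{-\infty}^{-x}\nu(y)\,dy=kx^{-\alpha}$ for $x>0$.

Recall that the number of jumps during $(0,1]$ whose size belongs to
a Borel set $B$ is a Poisson variable with mean $\int_B\nu(y)\,dy$,
see \cite{Sa}, Theorem 19.2. This is the only result used in the
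next proof.

\begin{lemma}\label{key}
For all $x>0$,
\[\lim_{t\downarrow0}\frac1tP_x(X_t\le0)=
\lim_{t\downarrow0}\frac1tP_x(T\le t)=\frac{k}{x^\alpha}\,.\]
\end{lemma}

\begin{proof}
Cover $[0,1]$ by $n=\lceil1/t\rceil$ blocks $[jt,jt+t]$,
$0\le j<n$, and consider the events
\begin{align*}
A_t&=\{X_{jt+t}-X_{jt}\le-x\ \mbox{ for some }j<n\}\,,\\
B_t&=\{X_{jt+s}-X_{jt}\le-x\ \mbox{ for some }j<n
\mbox{ and }s\in[0,t]\}\,,\\
J&=\{X_r-X_{r-}\le-x\ \mbox{ for some }r\in(0,1]\}\,.
\end{align*}
Note that $A_t\subset B_t$. We claim that $\ind_{A_t}$ and
$\ind_{B_t}$ both tend to $\ind_J$, $P_0$-a.s., as $t\downarrow0$.

Almost surely no jump equals $-x$, so on $J$ there is a jump
strictly below $-x$ at some time $r\in(0,1]$. The increment over the
block for which $jt<r\le jt+t$ tends to this jump. Hence $A_t$ holds
for all small $t$. Conversely, suppose that $B_t$ holds for
arbitrarily small $t$. By compactness there are times $u_i<v_i$,
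tending to a common limit $r\in[0,1]$, with
$X_{v_i}-X_{u_i}\le-x$. Since $X$ is right-continuous and has a left
limit at $r$, we must have $u_i<r\le v_i$ for large $i$. Thus
$X_r-X_{r-}\le-x$, so $J$ holds and the claim is proved.

The increments of the path within distinct blocks are independent
with the same law, so that
\[P_0(A_t^c)=\big(1-P_x(X_t\le0)\big)^n\,,\qquad
P_0(B_t^c)=\big(1-P_x(T\le t)\big)^n\,.\]
By the claim, both tend to $P_0(J^c)=\exp(-kx^{-\alpha})$. Since
$nt\rightarrow1$, taking logarithms gives the result.
\end{proof}

\noindent The statement of Lemma \ref{key} is classical. The second
limit goes back to Bingham \cite{Bi}, and for $c_->0$ the lemma is
equivalent, by scaling, to Proposition VIII.4 of Bertoin \cite{Be}.
Estimating a small probability through an $n$-th power is an old
device too. It is familiar from extreme value theory and from the
proof that a continuous L\'evy process is Gaussian, see \cite{Br},
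Chap.~12. The point here is that it gives both limits at once, and
that their equality is all that the theorem of \cite{CC} requires.\\

\noindent Let us check, without appealing to \cite{Bi}, that $k$ is
the constant which bears this name in \cite{CC}. For $\alpha=1$ that
constant is $c_-$. For $\alpha\neq1$ it is
\begin{equation}\label{kcc}
c\,\big(1+\beta^2\tan^2(\pi\alpha/2)\big)^{1/2}\,
\Gamma(\alpha)\sin(\pi\alpha\rho)/\pi\,.
\end{equation}
In this expression $c=-(c_++c_-)\Gamma(-\alpha)\cos(\pi\alpha/2)>0$
is the scale parameter,\footnote{The minus sign is missing in the
arXiv version of \cite{CC}.} $\beta=(c_+-c_-)/(c_++c_-)$, and
\[\rho=P_0(X_1<0)=\frac12-\frac{\theta}{\pi\alpha}\,,\qquad
\mbox{where }\ \theta=\arctan\big(\beta\tan(\pi\alpha/2)\big)\,.\]
The square root in (\ref{kcc}) is $1/\cos\theta$, and
$\sin(\pi\alpha/2-\theta)/\cos\theta=(1-\beta)\sin(\pi\alpha/2)$.
As $(c_++c_-)(1-\beta)=2c_-$, the expression (\ref{kcc}) equals
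$-c_-\Gamma(-\alpha)\Gamma(\alpha)\sin(\pi\alpha)/\pi$, which is
$c_-/\alpha$ by Euler's reflection formula.

\section{Generators of killed or conditioned stable processes}

We first compute the generator of the killed process. The two
conditioned processes are $h$-transforms of it, and we deal with
them in the same way as \cite{CC}. Throughout, we write
$\chi(u)=(u-1)\ind_{\{|u-1|<1\}}$, so that $\chi(e^y)=l(y)$.

\subsection{The killed process}\label{kil}

Let $\p_x$ be the law of $(X_t\ind_{\{t<T\}},\,t\ge0)$ under $P_x$.
This is a pssMp with index $\alpha$, and we call $\mathcal{K}$ its
generator.

\begin{theorem}\label{main}
Let $f:[0,\infty)\rightarrow\R$ be a bounded Borel function with
$f(0)=0$, and let $\tilde f$ be its extension by $0$ to $\R$. Then
$\mathcal{K}f(0)=0$. For $x>0$, $\mathcal{K}f(x)$ exists if and only
if $\mathcal{A}\tilde f(x)$ does, and then
\begin{equation}\label{first}
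\mathcal{K}f(x)=\mathcal{A}\tilde f(x)\,.
\end{equation}
Whenever $\mathcal{A}\tilde f(x)$ is given by $(\ref{A})$, for
instance if $\tilde f\in C_b^2(\R)$, we also have
\begin{equation}\label{second}
\begin{split}
\mathcal{K}f(x)={}&\frac1{x^\alpha}\int_0^\infty
\big(f(ux)-f(x)-xf'(x)\chi(u)\big)\,\nu(u-1)\,du\\
&+ax^{1-\alpha}f'(x)-kx^{-\alpha}f(x)\,.
\end{split}
\end{equation}
\end{theorem}

\noindent {\it Remark}: This contains Theorem 3 of \cite{CC}. There,
$f$ and $\tilde f$ are assumed to lie in the domains of
$\mathcal{K}$ and $\mathcal{A}$, with $\mathcal{A}$ given by
(\ref{A}). The right hand side of (\ref{first}) appears there with
the extra term $-x^{-\alpha}f(x)(k-c_-/\alpha)$, which we have just
seen to be zero.

\begin{proof}
The state $0$ is absorbing, so $\mathcal{K}f(0)=0$. Let $x>0$. The
variables $\tilde f(X_t)$ and $f(X_t\ind_{\{t<T\}})$ can differ only
on $\{T\le t,\,X_t>0\}$. Since $\{X_t\le0\}\subset\{T\le t\}$,
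\[\big|E_x(\tilde f(X_t))-\e_x(f(X_t))\big|\le
\|f\|_\infty\big(P_x(T\le t)-P_x(X_t\le0)\big)\,.\]
This is $o(t)$ by Lemma \ref{key}, which proves the first assertion.

For the second, we move the truncation in (\ref{A}) from level $1$
to level $x$. We have
\[\int_{\R}y\big(\ind_{\{|y|<x\}}-\ind_{\{|y|<1\}}\big)\nu(y)\,dy
=(c_+-c_-)\int_1^xy^{-\alpha}\,dy=a(x^{1-\alpha}-1)\,,\]
all three members being zero if $\alpha=1$. Hence
\[\mathcal{A}\tilde f(x)=ax^{1-\alpha}f'(x)+\int_{\R}
\big(\tilde f(x+y)-f(x)-yf'(x)\ind_{\{|y|<x\}}\big)\,\nu(y)\,dy\,.\]
For $y\le-x$ the bracket equals $-f(x)$, which contributes
$-kx^{-\alpha}f(x)$. For $y>-x$ put $y=x(u-1)$. Then
$\nu(y)\,dy=x^{-\alpha}\nu(u-1)\,du$, and we obtain the integral in
(\ref{second}).
\end{proof}

\noindent The same bound shows that
$E_x(g(X_t)\ind_{\{T\le t,\,X_t>0\}})=o(t)$ for every bounded Borel
function $g$. This is Theorem 2 of \cite{CC}, without its continuity
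assumption.

If one wants (\ref{first}) only for $\tilde f$ in the domain of the
strong or the weak generator, and accepts the strong Markov
property, then even Lemma \ref{key} can be replaced by one line. For
such a function, $|E_y(\tilde f(X_s))-\tilde f(y)|\le Cs$ for all
$y$ and $s$. Since $\tilde f(X_T)=0$ and $T>0$, conditioning at time
$T$ gives
\[\big|E_x(\tilde f(X_t))-\e_x(f(X_t))\big|
=\big|E_x(\tilde f(X_t)\ind_{\{T\le t\}})\big|
\le Ct\,P_x(T\le t)=o(t)\,.\]
This is the decomposition used in \cite{BLM}, except that the factor
$t$ now comes from $\tilde f$ and not from the exit probability, so
that their maximal inequality is not needed.

\begin{coro}\label{cor1}
The L\'evy process associated with $(X,\p_x)$ by $(\ref{lamp})$ has
characteristics
\[\big(a,\;0,\;e^y\nu(e^y-1)\,dy,\;k\big)\,.\]
The process $(X,\p_x)$ is in $\mathcal{C}_3$ if $c_->0$ and in
$\mathcal{C}_2$ if $c_-=0$.
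\end{coro}

\begin{proof}
If $F\in C_c^2(\R)$ and $f=F\circ\log$, then $\tilde f\in C_b^2(\R)$
and $\mathcal{L}F(0)=\mathcal{K}f(1)$ by Theorem \ref{thlamp}.
Putting $x=1$ and $u=e^y$ in (\ref{second}) gives the
characteristics. The process $(X,P_x)$ oscillates, so $S<\infty$,
$\p_x$-a.s. The class is therefore decided by whether $k>0$.
\end{proof}

\subsection{Conditioning to stay positive}\label{pos}

For $\gamma=\alpha\rho$ or $\gamma=\alpha\rho-1$, where
$\rho=P_0(X_1<0)$, let $\p_x^\gamma$ be the law of the process
absorbed at $0$ such that
\begin{equation}\label{htr}
\p_x^\gamma(\Lambda,\,t<S)=x^{-\gamma}
E_x\big(X_t^\gamma\ind_\Lambda\ind_{\{t<T\}}\big)\,,
\qquad\Lambda\in\mathcal{F}_t\,.
\end{equation}
These processes were constructed by Chaumont \cite{Ch}. For
$\gamma=\alpha\rho$ one obtains a pssMp of class $\mathcal{C}_1$,
the stable process conditioned to stay positive. For
$\gamma=\alpha\rho-1$ one obtains a pssMp of class $\mathcal{C}_2$,
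the stable process conditioned to hit $0$ continuously. As
$0<\rho<1$, we have $-1<\gamma<\alpha$ in both cases, and one
computation serves for the two.

Let $h(x)=x^\gamma$ and let $f$ be $C^2$ with compact support in
$(0,\infty)$. By (\ref{htr}), the generator of $(X,\p_x^\gamma)$
satisfies $\mathcal{K}^\gamma f=\mathcal{K}(hf)/h$. When
(\ref{second}) is applied to $hf$ and divided by $h(x)$, the bracket
under the integral becomes
\[u^\gamma\big(f(ux)-f(x)-xf'(x)\chi(u)\big)
+xf'(x)(u^\gamma-1)\chi(u)+f(x)\big(u^\gamma-1-\gamma\chi(u)\big)\,.\]
Each of these three terms is integrable against $\nu(u-1)\,du$,
because it is $O((u-1)^2)$ near $1$ and $-1<\gamma<\alpha$. Therefore
\begin{equation}\label{Kgamma}
\begin{split}
\mathcal{K}^\gamma f(x)={}&\frac1{x^\alpha}\int_0^\infty
\big(f(ux)-f(x)-xf'(x)\chi(u)\big)\,u^\gamma\nu(u-1)\,du\\
&+a_\gamma x^{1-\alpha}f'(x)-k_\gamma x^{-\alpha}f(x)\,,
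\end{split}
\end{equation}
where\footnote{The constants $a_1$ and $a_3$ of \cite{CC} are the
two values of $a_\gamma-a=\int_0^2(u^\gamma-1)(u-1)\nu(u-1)\,du$.
In the arXiv version their $c_-$ term is printed with the opposite
sign.}
\begin{align}
a_\gamma&=a+c_+\int_0^1\frac{(1+v)^\gamma-1}{v^\alpha}\,dv
-c_-\int_0^1\frac{(1-v)^\gamma-1}{v^\alpha}\,dv\,,\label{agamma}\\
k_\gamma&=k-a\gamma-\int_0^\infty
\big(u^\gamma-1-\gamma\chi(u)\big)\,\nu(u-1)\,du\,.\nonumber
\end{align}
Put $x=1$ and $u=e^y$ in (\ref{Kgamma}). Theorem \ref{thlamp} then
shows that the underlying L\'evy process has characteristics
\begin{equation}\label{char}
\big(a_\gamma,\;0,\;e^{(\gamma+1)y}\nu(e^y-1)\,dy,\;k_\gamma\big)\,.
\end{equation}
There is no killing in the class $\mathcal{C}_1$, so
$k_{\alpha\rho}=0$ and we obtain Corollary 2 of \cite{CC}.

\begin{coro}\label{cor2}
The L\'evy process associated by $(\ref{lamp})$ with the stable
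process conditioned to stay positive has characteristics
\[\big(a_{\alpha\rho},\;0,\;e^{(\alpha\rho+1)y}\nu(e^y-1)\,dy,\;0\big)\,,\]
where $a_{\alpha\rho}$ is given by $(\ref{agamma})$.
\end{coro}

\subsection{Conditioning to hit 0 continuously}\label{zero}

Now take $\gamma=\alpha\rho-1$ in (\ref{char}). There is no killing
in the class $\mathcal{C}_2$ either, so $k_{\alpha\rho-1}=0$ and we
obtain Corollary 3 of \cite{CC}.

\begin{coro}\label{cor3}
The L\'evy process associated by $(\ref{lamp})$ with the stable
process conditioned to hit $0$ continuously has characteristics
\[\big(a_{\alpha\rho-1},\;0,\;e^{\alpha\rho y}\nu(e^y-1)\,dy,\;0\big)\,,\]
where $a_{\alpha\rho-1}$ is given by $(\ref{agamma})$.
\end{coro}

\noindent When $c_-=0$ we have $\alpha\rho=1$, so that $\gamma=0$
and this statement agrees with Corollary \ref{cor1}.

\begin{thebibliography}{99}

\bibitem{BLM} {\sc B. Baeumer, T. Luks and M.M. Meerschaert}:
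Space-time fractional Dirichlet problems. {\it Math. Nachr.} {\bf
291} (2018), 2516--2535. arXiv:1604.06421.

\bibitem{Be} {\sc J. Bertoin}: {\it L\'evy Processes.} Cambridge
University Press, 1996.

\bibitem{Bi} {\sc N.H. Bingham}: Maxima of sums of random variables
and suprema of stable processes. {\it Z. Wahrsch. Verw. Gebiete}
{\bf 26} (1973), 273--296.

\bibitem{Br} {\sc L. Breiman}: {\it Probability.} Addison-Wesley,
1968.

\bibitem{CC} {\sc M.E. Caballero and L. Chaumont}: Conditioned
stable L\'evy processes and the Lamperti representation. {\it J.
Appl. Probab.} {\bf 43} (2006), 967--983. arXiv:math/0603613.

\bibitem{Ch} {\sc L. Chaumont}: Conditionings and path
decompositions for L\'evy processes. {\it Stochastic Process. Appl.}
{\bf 64} (1996), 39--54.

\bibitem{CPR} {\sc L. Chaumont, H. Pant\'{\i} and V. Rivero}: The
Lamperti representation of real-valued self-similar Markov
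processes. {\it Bernoulli} {\bf 19} (2013), 2494--2523.
arXiv:1111.1272.

\bibitem{Ky} {\sc A.E. Kyprianou}: {\it Fluctuations of L\'evy
Processes with Applications.} Second edition, Springer, 2014.

\bibitem{KP} {\sc A.E. Kyprianou and J.C. Pardo}: {\it Stable L\'evy
Processes via Lamperti-Type Representations.} Cambridge University
Press, 2022.

\bibitem{La} {\sc J. Lamperti}: Semi-stable Markov processes I. {\it
Z. Wahrsch. Verw. Gebiete} {\bf 22} (1972), 205--225.

\bibitem{Sa} {\sc K. Sato}: {\it L\'evy Processes and Infinitely
Divisible Distributions.} Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
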